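\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,slashed}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\slashed D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dbar}{\bar\partial}
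\newcommand{\II}{\mathrm{II}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title[Coupled Dirac-harmonic maps to arbitrary targets]{Coupled Dirac-harmonic maps from surfaces of positive genus to manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a closed Riemannian manifold of any dimension is the target of a coupled Dirac-harmonic map from a closed surface if and only if it is not flat. The source can be any spin torus, or any member of a dense set of spin Riemann surfaces in each higher genus. This set does not depend on the target, and the map energies are unbounded. For an arbitrary metric and spin structure on a surface of positive genus, we obtain coupled solutions on cyclic covers of every large prime degree. This second result applies to all nonflat targets of dimension at most three, to all nonflat targets whose sectional curvature has one sign, and to an open dense set of metrics on every closed manifold of dimension at least two. The first proof minimizes the energy of loops with a prescribed holonomy angle. The second twists the spin bundle to a point near the theta divisor and minimizes energy among maps that carry a holomorphic spinor. Degenerate Lagrange multipliers are excluded by a second-order condition and a sharp estimate for a numerical range.
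\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

We determine which closed Riemannian manifolds are targets of coupled Dirac-harmonic maps from closed surfaces. The target may have any dimension, and its metric is never altered. Let $(M,g)$ be a closed spin surface and $(N,h)$ a closed Riemannian manifold. Following Chen, Jost, Li and Wang \cite{CJLW}, a map $\phi:M\to N$ and a section $\Psi$ of $\Sigma M\otimes_\R\phi^*TN$ form a \emph{Dirac-harmonic pair} if
\begin{equation}\label{eq:DH}
 \tau_g(\phi)=\cR_g(\phi,\Psi),\qquad \D^\phi\Psi=0 .
\end{equation}
The force $\cR_g$ contracts the target curvature with $d\phi$ and two copies of $\Psi$. The pair is \emph{coupled} if the tension field $\tau_g(\phi)$ does not vanish identically.

The solutions given by index theory \cite{AG} have a harmonic map component. Ammann \cite{Ammann} showed that coupling can occur only where the dimension of the Dirac kernel jumps, and asked whether coupled pairs with closed domain exist. The first examples are due to Jost and Zhu \cite{JZcurves} and, independently, B\'ek\'esi \cite{Bekesi}. Jost and Zhu proved existence from every spin torus to every nonflat closed surface. In \cite{JZcriterion} they found all homotopy classes of maps from tori to oriented surfaces that contain such solutions. Positive genus cannot be omitted, since every Dirac-harmonic map from the two-sphere to a closed oriented surface is uncoupled \cite{Yang,CJSZsurfaces}.

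These existence proofs use two special facts. The connection of a target surface is abelian, and on a torus its Dirac kernel can be written down. For targets of higher dimension, \cite{JZcurves,Bekesi} require a suitable totally geodesic surface or a special closed curve, or else the freedom to choose the metric. We know of no published existence theorem for closed sources of genus at least two.

Our first theorem needs only that the target curvature is nonzero somewhere. We write
\[
 E(\phi)=\frac12\int_M|d\phi|^2\,dV_g .
\]

\begin{theorem}[Arbitrary nonflat targets]\label{thm:targets}
Let $M$ be a closed oriented surface of positive genus with any spin structure. There is a $C^\infty$-dense set $\mathcal G$ of Riemannian metrics on $M$, containing every metric if $M$ is a torus, with the following property. For every $g\in\mathcal G$ and every closed nonflat Riemannian manifold $(N,h)$, there are smooth Dirac-harmonic pairs $(\phi_k,\Psi_k)$ from $(M,g)$ to $(N,h)$ with
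\[
 \tau_g(\phi_k)\not\equiv0,\qquad E(\phi_k)\longrightarrow\infty,\qquad
 \diam\phi_k(M)\longrightarrow0 .
\]
\end{theorem}

The force vanishes for flat targets. We therefore obtain an answer to Ammann's question for each target separately.

\begin{corollary}[Existence criterion in every dimension]\label{cor:criterion}
For a closed Riemannian manifold $(N,h)$, the following are equivalent.
\begin{enumerate}
\item The metric $h$ is not flat.
\item Some closed Riemannian spin surface admits a coupled Dirac-harmonic map to $N$.
\item Every closed Riemannian spin torus admits coupled Dirac-harmonic maps to $N$ with unbounded energies.
\end{enumerate}
\end{corollary}

In genus at least two, our set $\mathcal G$ is defined by a rationality condition on periods. The second theorem treats every source metric, after passing to a finite cover. For oriented planes $P,Q\subset T_pN$ with oriented orthonormal bases $X_1,X_2$ and $Y_1,Y_2$, put
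\begin{equation}\label{eq:kappa}
 \Rm(P,Q)=h\bigl(R(X_1,X_2)Y_2,Y_1\bigr),\qquad
 \kappa=\max_{p,P,Q}\Rm(P,Q).
\end{equation}
Thus $\kappa>0$ exactly when $N$ is not flat. We say that $N$ has \emph{simple maximal curvature} if $\kappa>0$ and, for each $P$, at most one $Q$ satisfies $\Rm(P,Q)=\kappa$.

\begin{theorem}[Arbitrary source metrics]\label{thm:sources}
Let $(M,g)$ be any closed Riemannian spin surface of positive genus. Let $(N,h)$ be a closed manifold with simple maximal curvature, and let $\varepsilon>0$. For every sufficiently large prime $r$, there are an unbranched cyclic cover $\pi:\widehat M\to M$ of degree $r$ and a smooth map $\phi:M\to N$ with $E(\phi)<\varepsilon$, such that $\phi\circ\pi$ is the map component of a coupled Dirac-harmonic pair. Here $\widehat M$ carries the lifted metric and spin structure.

The hypothesis on $N$ holds in each of the following cases:
\begin{enumerate}
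\item $N$ is nonflat and $\dim N\leq3$;
\item $N$ is nonflat and has nonpositive, or nonnegative, sectional curvature;
\item $h$ belongs to a certain open dense set of metrics on $N$, where $\dim N\geq2$.
\end{enumerate}
\end{theorem}

Three questions are left open. We do not know whether the cover in Theorem~\ref{thm:sources} can be avoided in genus at least two, or whether the hypothesis on $N$ can be weakened to nonflatness. Also, unlike \cite{JZcriterion}, we do not prescribe the homotopy class.

We now outline the proofs. The spin structure is a square root $S$ of the canonical bundle. The system \eqref{eq:DH} asks for two holomorphic sections $\psi,\chi$ of $S\otimes\phi^*TN$ with
\[
 \tau(\phi)=\Rea R(\psi,\chi)\phi_{\bar z}.
\]
In both proofs we impose the existence of $\psi$ as a constraint, minimize energy, and recover $\chi$ from the Lagrange multiplier. This is the strategy proposed in \cite{JZcriterion}. What is new is that we carry it out without a formula for the kernel.

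For Theorem~\ref{thm:targets}, we minimize the energy of loops whose largest holonomy angle is at least $\theta=\pi/k$. This is a variant of the isoholonomic problem of Montgomery \cite{Montgomery}, and it replaces the curvature-area constraint of \cite{JZcurves}. The minimizer $\gamma$ is a coupled Dirac-geodesic in the sense of \cite{CJSZgeodesics}. If $u:M\to\R/\Z$ is harmonic and $\partial u$ has a square root with the appropriate signs, then $\gamma(ku)$ is a coupled solution. Such a function $u$ exists on every torus and on a dense set of surfaces in each genus.

For Theorem~\ref{thm:sources}, we twist $S$ by a flat line bundle $L$ of finite order, which becomes trivial on a cyclic cover. We choose $S\otimes L$ close to the theta divisor, but not on it. Constant maps then carry no holomorphic spinor, while some maps of small energy do. Thus the constrained minimum is positive and small, which excludes both bubbling and harmonic minimizers.

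It remains to see that the energy enters the multiplier equation with a nonzero coefficient. If it does not, a second-order argument gives
\begin{equation}\label{eq:gohintro}
 R(\psi,\chi)\equiv0,\qquad \psi\not\equiv0,\qquad\chi\not\equiv0 .
\end{equation}
This is an analogue of the Goh condition of control theory \cite{Goh}, \cite[Chapter~20]{AS}. For a map near a point $p$, the Dirac equation reduces to an eigenvalue problem for a complex matrix on $T_pN\otimes\C$. We choose $L$ so that the eigenvalue is almost extremal in the numerical range of this matrix. Then \eqref{eq:gohintro} contradicts simple maximal curvature.

Section~\ref{sec:conventions} fixes conventions. Sections~\ref{sec:loops}--\ref{sec:resonant} prove Theorem~\ref{thm:targets}. Section~\ref{sec:multipliers} establishes the multiplier rule, and Section~\ref{sec:small} analyzes maps of small energy. Section~\ref{sec:existence} completes the proof of Theorem~\ref{thm:sources}. Appendix~\ref{app:simple} verifies its hypothesis in the three listed cases.

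\section{Conventions and flat twists}\label{sec:conventions}

All manifolds are connected. From now on, $N$ is closed and nonflat, and $M$ is a closed spin surface of positive genus.

\subsection{Curvature}

We write $(\cdot,\cdot)$ for the complex-bilinear extension of $h$, so that $|v|^2=(v,\bar v)$. The tensor
\[
 R(X,Y)Z=\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z
\]
is extended complex multilinearly, and $\|\cdot\|$ denotes the operator norm on $T_p^\C N$.

For $\xi\in T_p^\C N$, the operator $R(\xi,\bar\xi)=-2iR(\Rea\xi,\Ima\xi)$ is Hermitian. Conjugation interchanges its eigenspaces for opposite eigenvalues. In particular, an eigenvector $v$ with nonzero eigenvalue satisfies $(v,v)=0$. For unit vectors $\xi,v$,
\begin{equation}\label{eq:kappabound}
 \bigl(R(\xi,\bar\xi)v,\bar v\bigr)=\bigl(R(v,\bar v)\xi,\bar\xi\bigr)
 \leq\|R(\xi,\bar\xi)\|\leq\kappa .
\end{equation}
If $\|R(\xi,\bar\xi)\|=\kappa$, then $\xi=(X_1+iX_2)/\sqrt2$ with $X_1,X_2$ orthonormal. The eigenlines for $\kappa$ then correspond to the oriented planes $Q$ with $\Rm(X_1\wedge X_2,Q)=\kappa$. Hence simple maximal curvature means:
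\begin{equation}\label{eq:simple}
 \text{$\kappa$ is not a multiple eigenvalue of $R(\xi,\bar\xi)$ for any unit vector $\xi$.}
\end{equation}

In normal coordinates $x\in T_pN$, trivialize $TN$ by radial parallel transport. The connection form is then
\begin{equation}\label{eq:radial}
 \tfrac12R_p(x,dx)+O(|x|^2|dx|),
\end{equation}
uniformly in $p$.

\subsection{The chiral system}

The system \eqref{eq:DH} is conformally invariant \cite{CJLW}. We may therefore compute in a holomorphic coordinate $z$ with the metric $|dz|^2$, where $\tau(\phi)=4\nabla_z\phi_{\bar z}$. Let $S$ be the square root of $K_M$ defined by the spin structure, so that $\Sigma M\cong S\oplus\overline S$. As in \cite{JZcriterion}, we use
\[
 e_1\cdot=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 e_2\cdot=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
 h(\cR,V)=\frac12\sum_{j=1}^2\Rea\bigl\langle e_j\cdot R(V,d\phi(e_j))\Psi,\Psi\bigr\rangle .
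\]
For $\Psi=(\psi_+,\psi_-)$, this gives
\[
 \D^\phi\Psi=(-2\nabla_z\psi_-,\,2\nabla_{\bar z}\psi_+),\qquad
 h(\cR,V)=2\Rea\bigl(R(V,\phi_{\bar z})\psi_+,\overline{\psi_-}\bigr).
\]
Put $\psi=\psi_+$ and $\chi=-2\overline{\psi_-}$. Both are sections of $S\otimes_\R\phi^*TN$. By the symmetries of $R$, the system \eqref{eq:DH} is equivalent to
\begin{equation}\label{eq:chiral}
 \nabla_{\bar z}\psi=\nabla_{\bar z}\chi=0,\qquad
 \tau(\phi)=\Rea R(\psi,\chi)\phi_{\bar z}.
\end{equation}

We identify forms of type $(1,0)$ and $(0,1)$ with their coefficients. The product of two such coefficients, one of each type, is a density, and $\int_M$ denotes its integral. Thus $\int_M\omega\,\dbar f=0$ for a holomorphic one-form $\omega$ and $f\in W^{1,1}(M)$.

\subsection{Flat twists}\label{subsec:twists}

Let $L$ be a flat unitary line bundle on $M$. Equations \eqref{eq:chiral} still make sense when $\psi$ is twisted by $L$ and $\chi$ by $L^{-1}$, because the twists cancel in $R(\psi,\chi)$. We call this the \emph{$L$-twisted system}. If $L$ has order $r$, its monodromy defines a cyclic cover $\pi:\widehat M\to M$ of degree $r$ on which $L$ has a parallel unit section. A solution of the $L$-twisted system then lifts to a Dirac-harmonic pair on $\widehat M$ with map component $\phi\circ\pi$.

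\section{Short loops with prescribed holonomy}\label{sec:loops}

For a loop $\gamma\in H^1(\R/\Z,N)$, let $\cE(\gamma)=\int_0^1|\dot\gamma|^2ds$, and let $P_\gamma$ be its holonomy at $\gamma(0)$.

\begin{proposition}[Coupled Dirac-geodesics]\label{prop:loops}
There are $\theta_0,C>0$ with the following property. For each $\theta\in(0,\theta_0)$, there are a smooth $1$-periodic curve $\gamma:\R\to N$, a parallel complex unit vector field $v$ along $\gamma$, and $\lambda\in\R$, such that
\begin{equation}\label{eq:loop}
 \nabla_s\dot\gamma=i\lambda R(v,\bar v)\dot\gamma\not\equiv0,\qquad
 v(s+1)=e^{i\theta}v(s),\qquad
 C^{-1}\theta\leq\cE(\gamma)\leq C\theta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Minimization.}
Write a loop of small length $\ell$ as $\gamma=\exp_px$, with $p=\gamma(0)$. By \eqref{eq:radial},
\begin{equation}\label{eq:holonomy}
 P_\gamma=I+\frac12\int_0^1R_p(\dot x,x)\,ds+O(\ell^3),\qquad \ell^2\leq\cE(\gamma).
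\end{equation}
Let $\sigma(\gamma)$ be the largest imaginary part of an eigenvalue of $P_\gamma$. Since $P_\gamma$ is unitary,
\[
 \sigma(\gamma)=\max_{|v|=1}\Ima(P_\gamma v,\bar v).
\]
We minimize $\cE$ subject to $\sigma\geq\sin\theta$. Choose a plane on which the operator norm of $R$ equals $\kappa$. A circle of radius $\rho$ in this plane has $\sigma=\pi\kappa\rho^2+O(\rho^3)$ and $\cE=O(\rho^2)$. So the infimum is at most $C\theta$.

A minimizing sequence has a subsequence that converges weakly in $H^1$ and uniformly. In a radial frame, the coefficients of the parallel transport equation converge weakly in $L^2$. Its solutions are bounded in $H^1$ and converge uniformly to those of the limiting equation. Hence $\sigma$ passes to the limit, and a minimizer $\gamma$ exists. By \eqref{eq:holonomy}, $\sin\theta\leq C\cE(\gamma)$. This proves the energy bounds.

For small $\theta$, the loop $\gamma$ is nonconstant and shorter than the injectivity radius. It is therefore not a critical point of $\cE$, and $\sigma(\gamma)=\sin\theta$. As $P_\gamma$ is close to $I$, it has the eigenvalue $e^{i\theta}$. Let $v$ be the parallel field starting at a unit eigenvector.

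\emph{The multiplier.}
For a loop $\gamma'$ near $\gamma$, transport $v(0)$ along the short geodesic to a vector $v'$ at $\gamma'(0)$. Set $F(\gamma')=\Ima(P_{\gamma'}v',\bar v')$. This is a $C^1$ function with $F\leq\sigma$ and $F(\gamma)=\sin\theta$. Thus $\gamma$ minimizes $\cE$ on the level set $F=\sin\theta$.

Consider a variation with parameter $\epsilon$ and field $V$, and extend $v$ so that it remains parallel in $s$. Then $\nabla_\epsilon v(0)=0$ and $\nabla_s\nabla_\epsilon v=R(\dot\gamma,V)v$. Integration in $s$ gives
\[
 \frac d{d\epsilon}\bigl(v(1),\overline{v(0)}\bigr)
 =e^{i\theta}\int_0^1\bigl(R(\dot\gamma,V)v,\bar v\bigr)ds .
\]
The integral is purely imaginary, so
\begin{equation}\label{eq:dF}
 dF(V)=-i\cos\theta\int_0^1\bigl(R(v,\bar v)\dot\gamma,V\bigr)ds .
\end{equation}
For the radial field $V=(d\exp_p)_x(x)$, we have $|V|\leq\ell$. By \eqref{eq:holonomy}, the integral in \eqref{eq:dF} equals
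\[
 \int_0^1\bigl(R_p(\dot x,x)v(0),\overline{v(0)}\bigr)ds+O(\ell^3)
 =2(e^{i\theta}-1)+O(\theta^{3/2}).
\]
Hence $dF\neq0$ for small $\theta$. The Lagrange multiplier theorem gives the differential equation in \eqref{eq:loop} weakly. Together with $\nabla_sv=0$, it implies that $\gamma$ and $v$ are smooth. Finally, $\nabla_s\dot\gamma\not\equiv0$ because $\gamma$ is not a geodesic.
\end{proof}

\section{Resonant surfaces and maps through curves}\label{sec:resonant}

For a map $u:M\to\R/\Z$, let $L_u$ be the flat line bundle with monodromy $(-1)^{\oint du}$. We call the spin Riemann surface $M$ \emph{resonant} if there are a nonconstant harmonic map $u:M\to\R/\Z$ and a holomorphic section $a$ of $S\otimes L_u$ with
\begin{equation}\label{eq:resonant}
 a^2=\partial u .
\end{equation}

\begin{lemma}[Density of resonant surfaces]\label{lem:density}
Every spin torus is resonant. For any positive genus and any spin structure, the resonant complex structures are $C^\infty$-dense.
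\end{lemma}

\begin{proof}
Fix a complex structure $J_0$. Choose an odd spin structure $S'$, which has a holomorphic section $a_0\neq0$ \cite{Atiyah}. Let $\mathsf e\in H^1(M;\Z/2)$ be the difference between $S'$ and $S$. If $[du]\equiv\mathsf e$ modulo two, then $S\otimes L_u=S'$.

On a torus, choose any nonconstant harmonic $u$ with $[du]\equiv\mathsf e$. Then $\partial u$ is a constant multiple of $a_0^2$, and \eqref{eq:resonant} follows.

In higher genus, we move the periods of $\omega_0=a_0^2$ while keeping its zeros. This is the usual deformation in period coordinates; see \cite{KZ}. Choose closed real one-forms that vanish near the zeros of $\omega_0$ and represent a basis of $H^1(M;\R)$. The classes $c/n$, with $c$ integral, $c\equiv\mathsf e$ modulo two, and $n\geq1$, are dense. There is therefore an arbitrarily small linear combination $\alpha$ of these forms with
\[
 n[\Rea\omega_0+\alpha]=c\neq0
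\]
for some such $c$ and $n$.

For $0\leq t\leq1$, the closed form $\omega_t=\omega_0+t\alpha$ agrees with $\omega_0$ near its zeros. Elsewhere it satisfies $i\omega_t\wedge\bar\omega_t>0$. It is thus holomorphic for a unique complex structure $J_t$, which is close to $J_0$. All its zeros have even order. So $\omega_t$ is the square of a holomorphic section of a square root of the canonical bundle of $J_t$. Away from the zeros, the corresponding spin structure is determined by the framing given by $\omega_t$. These framings are homotopic, so the spin structure is $S'$ for all $t$.

Define $u$ by $du=n\Rea\omega_1$. It is harmonic for $J_1$, and $\partial u=\tfrac n2\omega_1$. Hence $J_1$ is resonant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:targets} and Corollary~\ref{cor:criterion}]
Let $\mathcal G$ consist of the metrics whose complex structure is resonant. It has the stated density properties by Lemma~\ref{lem:density}. For $g\in\mathcal G$, take $u,a$ as in \eqref{eq:resonant}. For large $k$, take $\gamma,v,\lambda$ from Proposition~\ref{prop:loops} with $\theta=\pi/k$, and set
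\begin{equation}\label{eq:rankone}
 \phi_k=\gamma(ku),\qquad
 \psi=a\,v(ku),\qquad
 \chi=4ik\lambda\,a\,\overline{v(ku)} .
\end{equation}
Along a closed curve in $M$, the parallel field $v(ku)$ is multiplied by $(-1)^{\oint du}$. So is $a$, viewed as a multivalued section of $S$. Hence $\psi$ and $\chi$ are globally defined holomorphic sections of $S\otimes_\R\phi_k^*TN$.

Since $u$ is harmonic and $a^2=u_z$,
\[
 \tau(\phi_k)=4k^2|u_z|^2\,\nabla_s\dot\gamma
 =4k^2|u_z|^2\,i\lambda R(v,\bar v)\dot\gamma
 =R(\psi,\chi)(\phi_k)_{\bar z}.
\]
This proves \eqref{eq:chiral}. The tension does not vanish identically, because $u$ is surjective and $u_z$ has finitely many zeros. By \eqref{eq:loop}, $\gamma$ has constant speed and $|\dot\gamma|^2$ is comparable to $1/k$. Therefore
\[
 E(\phi_k)=\tfrac12k^2|\dot\gamma|^2\int_M|du|^2\,dV_g\geq ck,\qquad
 \diam\phi_k(M)\leq Ck^{-1/2}.
\]
This proves the theorem, and with it the implication (i)$\Rightarrow$(iii) of the corollary. The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) follows from \eqref{eq:chiral}.
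\end{proof}

\section{Constrained minimizers and their multipliers}\label{sec:multipliers}

\subsection{The Dirac kernel at finite energy}

Embed $N$ isometrically in $\R^d$, and let $\Pi(y)$ be the orthogonal projection onto $T_yN$. For $\phi\in H^1(M,N)$, we also write $\Pi$ for $\Pi\circ\phi$. Given a flat unitary line bundle $L$, set
\[
 \begin{gathered}
 \cX=\{\psi\in W^{1,4/3}(S\otimes L\otimes\C^d):\Pi\psi=\psi\},\\
 \cY=\{\sigma\in L^{4/3}(\overline{K}_M\otimes S\otimes L\otimes\C^d):\Pi\sigma=\sigma\}.
 \end{gathered}
\]
Since $W^{1,4/3}\subset L^4$, multiplication by a function in $H^1\cap L^\infty$ preserves $W^{1,4/3}$. Multiplication by a function in $L^2$ maps $W^{1,4/3}$ to $L^{4/3}$. Define
\begin{equation}\label{eq:D}
 D:\cX\to\cY,\qquad D\psi=\Pi\dbar\psi=\dbar\psi-(\dbar\Pi)\psi ,
\end{equation}
and write $\cH_L(\phi)=\ker D$. The constraint set is
\[
 Z_L=\{\phi\in H^1(M,N):\cH_L(\phi)\neq0\}.
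\]
For fixed $\phi$ and $L$, abbreviate $\cH=\cH_L(\phi)$ and $\cH'=\cH_{L^{-1}}(\phi)$.

\begin{lemma}[Finite-dimensional reduction]\label{lem:reduction}
The spaces $\cH,\cH'$ have finite dimension. There is a bounded operator $G:\cY\to\cX$ with the following property. Let $\cA$ be a $(0,1)$-form with values in the endomorphisms of $\phi^*TN\otimes\C$, small in $L^2$, and put
\begin{equation}\label{eq:reduced}
 m_\cA(\psi,\chi)=\int_M\bigl(\cA(I+G\cA)^{-1}\psi,\chi\bigr),
 \qquad\psi\in\cH,\quad\chi\in\cH'.
\end{equation}
If $m_\cA(\psi,\cdot)=0$ for some $\psi\neq0$, then $\ker(D+\cA)\neq0$.
\end{lemma}

\begin{proof}
On all $\C^d$-valued sections, consider
\[
 \psi\longmapsto\Pi\dbar(\Pi\psi)+(1-\Pi)\dbar((1-\Pi)\psi)
 =\dbar\psi+(2\Pi-1)(\dbar\Pi)\psi .
\]
Approximation by smooth potentials shows that an $L^2$ potential is compact from $W^{1,4/3}$ to $L^{4/3}$. This operator is therefore Fredholm, and so is its direct summand $D$.

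Let a tangent section $\chi\in L^4(S\otimes L^{-1}\otimes\C^d)$ annihilate the range of $D$. Testing with $\Pi\sigma$, for smooth $\sigma$, gives $\dbar\chi=(\dbar\Pi)\chi\in L^{4/3}$. Thus $\chi\in W^{1,4/3}$ and $\chi\in\cH'$. Conversely, elements of $\cH'$ annihilate the range by integration by parts.

Choose closed complements $\cX=\cH\oplus\cX_1$ and $\cY=D\cX_1\oplus\cY_0$. Let $G$ invert $D|_{\cX_1}$ and vanish on $\cY_0$. For $\psi\in\cH$ and $\psi_\cA=(I+G\cA)^{-1}\psi$, we have $G(D+\cA)\psi_\cA=0$. Hence $(D+\cA)\psi_\cA$ lies in $\cY_0$. Its pairing with $\chi\in\cH'$ is $m_\cA(\psi,\chi)$, and $\cH'$ separates the points of $\cY_0$.
\end{proof}

\subsection{The multiplier rule}

The set $Z_L$ need not be a manifold, and the linearized constraint need not be surjective. The next result makes no assumption on either point.

\begin{proposition}[Multiplier rule]\label{prop:multiplier}
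Let $\phi$ minimize $E$ on $Z_L$. Then at least one of the following holds.
\begin{enumerate}
\item There are $\psi\in\cH$ and $\chi\in\cH'$ such that $(\phi,\psi,\chi)$ is a weak solution of the $L$-twisted system.
\item There are nonzero $\psi\in\cH$ and $\chi\in\cH'$ with $R(\psi,\chi)=0$ almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Variations.}
For a vector field $V\in H^1\cap L^\infty$ along $\phi$, put $\phi_V=\exp_\phi V$. Parallel transport along the geodesics $s\mapsto\exp_\phi(sV)$ is a smooth function of $(\phi,V)$. It identifies the spaces $\cX,\cY$ for $\phi_V$ with those for $\phi$, and turns the operator \eqref{eq:D} for $\phi_V$ into $D+\cA(V)$. Here $\cA(V)$ is linear in $(d\phi,\nabla V)$, with coefficients smooth in $(\phi,V)$. So $E(\phi_V)$ and $\cA(V)\in L^2$ are smooth on every finite-dimensional space $\cV$ of such fields.

In the parallel frame, $\partial_s\cA(sV)=R(\partial_s\phi_{sV},\partial_{\bar z}\phi_{sV})$. Hence, on $\cV$,
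\[
 \cA(V)=R(V,\phi_{\bar z})+\tfrac12R(V,\nabla_{\bar z}V)
 +\tfrac12(\nabla_VR)(V,\phi_{\bar z})+O(|V|^3).
\]
Write $m_V=m_{\cA(V)}$. By \eqref{eq:reduced}, $m_0=0$, and the linear and quadratic Taylor terms of $m_V$ are
\begin{align}
 m^{(1)}_V(\psi,\chi)&=\int_M\bigl(R(V,\phi_{\bar z})\psi,\chi\bigr),\label{eq:m1}\\
 m^{(2)}_V(\psi,\chi)&=\frac12\int_M\bigl(R(V,\nabla_{\bar z}V)\psi,\chi\bigr)
 +O(\|V\|_\infty^2).\label{eq:m2}
\end{align}
The remainder in \eqref{eq:m2} consists of the term with $\nabla R$ and the term with $G$. Its constant depends on $\phi,\psi,\chi$, but not on $\cV$.

\emph{A multiplier of finite index.}
Fix Hermitian norms on $\cH,\cH'$, and let $q=2\dim_\C\cH'$. Let $\cM(\cV)$ be the set of triples $(\mu,\psi,\chi)\in[0,1]\times\cH\times\cH'$ such that $|\psi|=1$, $\mu^2+|\chi|^2=1$, and the function
\begin{equation}\label{eq:lagrangian}
 \cV\ni V\longmapsto\mu E(\phi_V)+\Rea m_V(\psi,\chi)
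\end{equation}
has a critical point of Morse index at most $q$ at $0$. This set is compact and decreases as $\cV$ increases. We show that it is nonempty by penalization, as in \cite{McShane}.

Choose a Euclidean norm on $\cV$. Let $(V_j,\psi_j)$ minimize
\[
 E(\phi_V)+|V|^4+\tfrac j2\,|m_V(\psi,\cdot)|^2
\]
over a small closed ball in $\cV$ and the unit sphere of $\cH$. The minimum is at most $E(\phi)$. Any limit point $(V,\psi)$ therefore satisfies $m_V(\psi,\cdot)=0$ and $E(\phi_V)+|V|^4\leq E(\phi)$. By Lemma~\ref{lem:reduction}, $\phi_V\in Z_L$, so minimality gives $V=0$. Thus $V_j\to0$.

Let $\chi_j\in\cH'$ represent the Hermitian product with $j\,m_{V_j}(\psi_j,\cdot)$ on the dual of $\cH'$. Then $V_j$ is a critical point of
\[
 V\longmapsto E(\phi_V)+|V|^4+\Rea m_V(\psi_j,\chi_j).
\]
Its Hessian agrees with that of the penalized function on the kernel of the differential of $V\mapsto m_V(\psi_j,\cdot)$ at $V_j$. This kernel has codimension at most $q$, so the index is at most $q$. Divide by $(1+|\chi_j|^2)^{1/2}$ and pass to a subsequence. The limit is an element of $\cM(\cV)$.

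By compactness, some triple $(\mu,\psi,\chi)$ belongs to $\cM(\cV)$ for every $\cV$. If $\mu>0$, then \eqref{eq:m1} and \eqref{eq:lagrangian} give
\[
 dE_\phi(V)=\frac1\mu\int_M\bigl(\Rea R(\psi,\chi)\phi_{\bar z},V\bigr)
\]
for all $V$. So $(\phi,\psi,-\chi/\mu)$ satisfies (i).

\emph{The degenerate case.}
Suppose $\mu=0$. Then $\psi,\chi\neq0$, and $V\mapsto\Rea m^{(2)}_V(\psi,\chi)$ has index at most $q$. Assume that (ii) fails for this pair. There are then tangent fields $X,Y$, obtained by applying $\Pi$ to constant vectors, such that $(R(X,Y)\psi,\chi)\neq0$ on a set of positive measure in a coordinate disk. Choose a real linear function $\ell$ on this disk such that
\[
 \rho=\Rea\bigl[\ell_{\bar z}\,(R(X,Y)\psi,\chi)\bigr]
\]
is negative on a set of positive measure. Around distinct Lebesgue points, choose smooth functions $\zeta_0,\dots,\zeta_q$ with disjoint compact supports and $\int\zeta_i^2\rho<0$. For $c\in\R^{q+1}$, set
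\[
 V=\sum_{i=0}^qc_i\zeta_i\,(X\cos k\ell+Y\sin k\ell).
\]
Then $\|V\|_\infty\leq C|c|$, and \eqref{eq:m2} gives
\[
 \Rea m^{(2)}_V(\psi,\chi)=\frac k2\sum_{i=0}^qc_i^2\int\zeta_i^2\rho+O(|c|^2),
\]
uniformly in $k$. For large $k$ this form is negative definite on $\R^{q+1}$, a contradiction.
\end{proof}

\section{Small maps near the theta divisor}\label{sec:small}

\subsection{The reduced eigenvalue problem}

A generic effective line bundle of the same degree as $S$ has a one-dimensional space of holomorphic sections \cite[Chapter~I]{ACGH}. Write one such bundle as $S\otimes L_0$, with $L_0$ flat and unitary. By Riemann--Roch, the same holds for $S\otimes L_0^{-1}$. Choose generators
\[
 a\in H^0(S\otimes L_0),\qquad a'\in H^0(S\otimes L_0^{-1}),\qquad
 \omega=aa'\in H^0(K_M).
\]

For an antiholomorphic one-form $\beta$, let $L_\beta$ be $L_0$ with $\beta-\bar\beta$ added to its connection. The map $\beta\mapsto L_\beta$ is a covering of the torus of flat unitary line bundles. The operators of $S\otimes L_\beta^{\pm1}$ are $\dbar\pm\beta$. Put
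\[
 t(\beta)=\int_M\omega\,\beta,\qquad Z_\beta=Z_{L_\beta},
\]
and note that $t(\bar\omega)>0$.

Given $\phi\in H^1(M,N)$, choose a point $p\in N$ nearest to its mean value in $\R^d$. The Sobolev--Poincar\'e inequality gives
\begin{equation}\label{eq:poincare}
 \|\phi-p\|_{L^4}\leq CE(\phi)^{1/2}.
\end{equation}
Define
\begin{equation}\label{eq:B}
 x=\Pi(p)(\phi-p):M\to T_pN,\qquad
 B=\frac12\int_M\omega\,R_p(x,x_{\bar z}).
\end{equation}
Thus $B$ is a complex skew-symmetric endomorphism of $T_p^\C N$.

\begin{lemma}[Leading term of the kernel equation]\label{lem:leading}
Suppose that $\eta=E(\phi)+|\beta|$ is sufficiently small. For every $\psi\in\cH_{L_\beta}(\phi)$, there is $v\in T_p^\C N$ with
\begin{equation}\label{eq:leading}
 \|\psi-av\|_{W^{1,4/3}}\leq C\eta^{1/2}|v|,\qquad
 |Bv+t(\beta)v|\leq C\eta^{3/2}|v|.
\end{equation}
The same holds for $\chi\in\cH_{L_\beta^{-1}}(\phi)$, with $a'$ and $-t(\beta)$ in place of $a$ and $t(\beta)$.
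\end{lemma}

\begin{proof}
By \eqref{eq:D}, $\dbar\psi=(\dbar\Pi-\beta)\psi$. Hence $\|\dbar\psi\|_{4/3}\leq C\eta^{1/2}\|\psi\|_4$. The elliptic estimate on $S\otimes L_0$ gives $v_0\in\C^d$ with
\[
 \|\psi-av_0\|_{W^{1,4/3}}\leq C\eta^{1/2}\|\psi\|_4 .
\]
For small $\eta$, the norms $\|\psi\|_4$ and $|v_0|$ are comparable. By \eqref{eq:poincare}, the section $(1-\Pi(p))\psi=(\Pi-\Pi(p))\psi$ has $L^2$ norm at most $C\eta^{1/2}|v_0|$. Thus $v=\Pi(p)v_0$ satisfies the first estimate. We may assume $|v|=1$.

Let $w\in T_p^\C N$ be a unit vector. Pair the equation for $\psi$ with the tangent section $a'\Pi w$ and integrate by parts:
\begin{equation}\label{eq:tested}
 \int_Ma'\beta\,(w,\psi)-\int_Ma'\bigl(\Pi(\dbar\Pi)w,\psi\bigr)=0 .
\end{equation}
The first term is $t(\beta)(v,w)+O(\eta^{3/2})$. In the second,
\[
 \Pi(d\Pi)w=\Pi(d\Pi)(1-\Pi)w=O(|\phi-p|\,|d\phi|),
\]
whose $L^{4/3}$ norm is $O(\eta)$. We may therefore replace $\psi$ by $av$, with error $O(\eta^{3/2})$.

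Let $\II$ be the second fundamental form of $N$. Then $(d\Pi)\Pi v=\II(d\phi,\Pi v)$ is normal, and
\[
 (1-\Pi)w=-\II_p(x,w)+O(|\phi-p|^2).
\]
Consequently
\[
 \bigl(\Pi(\dbar\Pi)w,v\bigr)
 =-\bigl(\II_p(x,w),\II_p(x_{\bar z},v)\bigr)+O(|\phi-p|^2|d\phi|).
\]
The last term has integral $O(\eta^{3/2})$ by \eqref{eq:poincare}. By the Gauss equation,
\[
 \bigl(\II_p(x,w),\II_p(x_{\bar z},v)\bigr)
 =\tfrac12\bigl(R_p(x,x_{\bar z})v,w\bigr)
 +\tfrac12\partial_{\bar z}\bigl(\II_p(x,w),\II_p(x,v)\bigr).
\]
The derivative integrates to zero against $\omega$. So \eqref{eq:tested} becomes
\[
 t(\beta)(v,w)+(Bv,w)=O(\eta^{3/2}),
\]
which is the second estimate. For $\chi$, interchange $a$ and $a'$ and replace $\beta$ by $-\beta$.
\end{proof}

\subsection{The numerical range}

For $f\in H^1(M,\C)$, set
\[
 b(f)=\frac12\int_M\omega\,\bigl(f\,\partial_{\bar z}\bar f-\bar f\,\partial_{\bar z}f\bigr),
 \qquad
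 \nu=\sup_{df\neq0}\frac{|b(f)|}{\int_M|df|^2\,dV_g}.
\]
Adding a constant to $f$ does not change $b(f)$. Hence $\nu<\infty$ by Poincar\'e's inequality. For a real cutoff function $\zeta$ and a real linear function $\ell$ on a coordinate disk,
\begin{equation}\label{eq:coil}
 b(\zeta e^{i\ell})=-i\ell_{\bar z}\int\zeta^2\omega .
\end{equation}
In particular, $\nu>0$.

\begin{lemma}[Sharp bound]\label{lem:range}
For $\phi\in H^1(M,N)$ and $y,y'\in T_p^\C N$,
\[
 |(By,y')|\leq C\,\|R_p(y,y')\|\,E(\phi),\qquad
 |(By,\bar y)|\leq\nu\,\|R_p(y,\bar y)\|\,E(\phi).
\]
\end{lemma}

\begin{proof}
We have
\[
 (By,y')=\frac12\int_M\omega\,\bigl(R_p(y,y')x,x_{\bar z}\bigr),
\]
so the first bound follows from \eqref{eq:poincare}. For the second, let $\xi_j$ be orthonormal eigenvectors of $R_p(y,\bar y)$ for its positive eigenvalues $\kappa_j$. Write
\[
 x=\sum_j(f_j\xi_j+\bar f_j\bar\xi_j)+x_0,
\]
where $x_0$ takes values in the kernel. Then
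\[
 (By,\bar y)=\sum_j\kappa_j\,b(f_j),\qquad
 \sum_j\int_M|df_j|^2\,dV_g\leq E(x)\leq E(\phi).\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:leading} and~\ref{lem:range}, a small map in $Z_\beta$ has energy at least $|t(\beta)|/(\kappa\nu)$, to leading order. We now find open sets of twists for which this bound is almost attained.

\begin{lemma}[Almost extremal twists]\label{lem:test}
There is $C_0>0$ with the following property. For every $\delta>0$, there is a nonempty open set $\cO_\delta$ of antiholomorphic one-forms such that each $\beta\in\cO_\delta$ satisfies
\begin{equation}\label{eq:test}
 0<|\beta|<\delta,\qquad |\beta|\leq C_0|t(\beta)|,\qquad
 \inf_{Z_\beta}E\leq(1+\delta)\frac{|t(\beta)|}{\kappa\nu}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{A two-parameter family.}
Smooth functions that are constant near a given point are dense in $H^1(M)$. We can therefore choose a smooth $f_0$ that vanishes on a disk $U$ and satisfies
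\[
 \int_M|df_0|^2\,dV_g=1,\qquad |b(f_0)|>\frac\nu{1+\delta}.
\]
By \eqref{eq:coil}, there are smooth $f_1,f_2$ with disjoint supports in $U$ such that $b(f_1),b(f_2)$ are linearly independent over $\R$. For $c$ in a small square $\mathcal C=[0,\rho]^2$, put
\[
 f_c=f_0+\sqrt{c_1}\,f_1+\sqrt{c_2}\,f_2 .
\]
Then
\[
 b(f_c)=b(f_0)+c_1b(f_1)+c_2b(f_2),\qquad
 \int_M|df_c|^2\,dV_g=1+O(\rho).
\]
Choose $p\in N$ and a unit vector $\xi\in T_p^\C N$ with $\|R(\xi,\bar\xi)\|=\kappa$. For small $s>0$, set
\[
 x_c=f_c\xi+\bar f_c\bar\xi,\qquad\phi_{s,c}=\exp_p(\sqrt s\,x_c).
\]
Since $(\xi,\xi)=0$, we have $E(\phi_{s,c})=s\,(1+O(\rho)+O(s))$.

\emph{A winding argument.}
Take $\beta=s\beta'$, with $\beta'$ bounded. In the radial frame \eqref{eq:radial}, the operator \eqref{eq:D} for $\phi_{s,c}$ and $L_\beta$ is
\[
 \dbar+s\bigl(\beta'+\tfrac12R_p(x_c,\partial_{\bar z}x_c)\bigr)+O(s^{3/2})
\]
on $S\otimes L_0\otimes T_p^\C N$. Apply Lemma~\ref{lem:reduction} at the constant map $p$, where $\cH=a\,T_p^\C N$ and $\cH'=a'\,T_p^\C N$. The form \eqref{eq:reduced} is represented by the matrix
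\begin{equation}\label{eq:testmatrix}
 s\bigl[\,t(\beta')I+b(f_c)R(\xi,\bar\xi)+O(s^{1/2})\bigr],
\end{equation}
which depends continuously on $c$.

Let $c^*$ be the center of $\mathcal C$. Let $\beta^*$ be the multiple of $\bar\omega$ with $t(\beta^*)=-\kappa\,b(f_{c^*})$. At $\beta'=\beta^*$ and $s=0$, the determinant of the bracket is
\[
 \prod_j\bigl(\kappa_j\,b(f_c)-\kappa\,b(f_{c^*})\bigr),
\]
where the $\kappa_j$ are the eigenvalues of $R(\xi,\bar\xi)$. For small $\rho$, the factors with $\kappa_j\neq\kappa$ have no zero in $\mathcal C$. The factors with $\kappa_j=\kappa$ are all equal to one invertible real affine function of $c$, which vanishes at $c^*$. The product therefore has nonzero winding number along $\partial\mathcal C$.

This persists for $\beta'$ in a small open ball $\mathcal U$ about $\beta^*$ and for small $s$. Hence \eqref{eq:testmatrix} is singular for some $c$, and $\phi_{s,c}\in Z_{s\beta'}$. Since $|t(\beta^*)|=\kappa|b(f_0)|+O(\rho)$, we can choose $\rho$, then $\mathcal U$, and then $s$ so small that $\cO_\delta=s\,\mathcal U$ satisfies \eqref{eq:test}, with $C_0=2|\bar\omega|/t(\bar\omega)$.
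\end{proof}

\section{Coupled solutions on cyclic covers}\label{sec:existence}

\begin{theorem}[Existence for an open set of twists]\label{thm:twisted}
Suppose that $N$ has simple maximal curvature. If $\delta$ is sufficiently small and $\beta\in\cO_\delta$, then $E$ attains its infimum on $Z_\beta$. Every minimizer is nonconstant and is the map component of a weak solution of the $L_\beta$-twisted system.
\end{theorem}

\begin{proof}
Write $t=t(\beta)$. By \eqref{eq:test}, almost minimizing maps satisfy
\begin{equation}\label{eq:etasmall}
 \eta=E(\phi)+|\beta|\leq C|t|\leq C'\delta .
\end{equation}

\emph{Attainment.}
Take a minimizing sequence $\phi_j$ and nonzero sections $\psi_j\in\cH_{L_\beta}(\phi_j)$. Normalize them so that the vectors $v_j$ of Lemma~\ref{lem:leading} have length one. Along a subsequence, $\phi_j\rightharpoonup\phi$ in $H^1$ and $\psi_j\rightharpoonup\psi$ in $W^{1,4/3}$, and both converge in $L^2$. For small $\delta$, the first estimate in \eqref{eq:leading} shows that $\psi\neq0$.

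Since $d(\Pi\circ\phi_j)$ converges weakly in $L^2$, the equations
\[
 \Pi(\phi_j)\psi_j=\psi_j,\qquad
 (\dbar+\beta)\psi_j=\dbar(\Pi\circ\phi_j)\,\psi_j
\]
pass to the limit. So $\phi\in Z_\beta$, and $\phi$ is a minimizer by lower semicontinuity.

A constant map has $B=0$. If it belonged to $Z_\beta$, then \eqref{eq:leading} and \eqref{eq:etasmall} would give $0<|t|\leq C|t|^{3/2}$. This is false for small $\delta$.

\emph{Exclusion of degenerate multipliers.}
By Proposition~\ref{prop:multiplier}, it remains to exclude its alternative (ii). Suppose that this alternative holds for minimizers $\phi_j\in Z_{\beta_j}$, where $\beta_j\in\cO_{\delta_j}$ and $\delta_j\to0$. Let $\psi_j,\chi_j$ be the corresponding sections, and define $p_j,B_j$ by \eqref{eq:B}. Normalize $\psi_j,\chi_j$ so that their vectors $v_j,v'_j$ in Lemma~\ref{lem:leading} have length one. By Lemma~\ref{lem:range} and \eqref{eq:test}, we may assume
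\[
 p_j\to p,\qquad v_j\to v,\qquad v'_j\to v',\qquad
 \frac{B_j}{t(\beta_j)}\to\cB .
\]
The endomorphism $\cB$ of $T_p^\C N$ is skew-symmetric. Lemma~\ref{lem:leading} and \eqref{eq:etasmall} give
\begin{equation}\label{eq:limiteigen}
 \cB v=-v,\qquad\cB v'=v',
\end{equation}
while Lemma~\ref{lem:range} and \eqref{eq:test} give
\begin{equation}\label{eq:limitrange}
 |(\cB y,y')|\leq C\|R_p(y,y')\|,\qquad
 |(\cB y,\bar y)|\leq\kappa^{-1}\|R_p(y,\bar y)\|.
\end{equation}
Moreover, $\phi_j\to p$, $\psi_j\to av$, and $\chi_j\to a'v'$ in $L^4$. Since $R(\psi_j,\chi_j)=0$, we conclude that $R_p(v,v')=0$.

Put $w=\bar v'$. Then $R_p(v,\bar w)=0$, and conjugation gives $R_p(w,\bar v)=0$. By \eqref{eq:limitrange},
\[
 (\cB v,\bar w)=(\cB w,\bar v)=0 .
\]
The first equation in \eqref{eq:limiteigen} now shows that $(v,\bar w)=0$, so $v,w$ are orthonormal. By \eqref{eq:limiteigen} and skew symmetry,
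\[
 (\cB v,\bar v)=-1,\qquad(\cB w,\bar w)=-(\bar v',\cB v')=-1 .
\]
The unit vector $y=(v+w)/\sqrt2$ therefore satisfies $(\cB y,\bar y)=-1$. By \eqref{eq:limitrange} and \eqref{eq:kappabound}, $\|R_p(y,\bar y)\|=\kappa$. Choose a unit eigenvector $\xi$ of $R_p(y,\bar y)$ for the eigenvalue $\kappa$. Since
\[
 R_p(y,\bar y)=\tfrac12R_p(v,\bar v)+\tfrac12R_p(w,\bar w),
\]
we obtain
\[
 \bigl(R_p(\xi,\bar\xi)v,\bar v\bigr)+\bigl(R_p(\xi,\bar\xi)w,\bar w\bigr)=2\kappa .
\]
By \eqref{eq:kappabound}, both terms equal $\kappa$. Thus $v$ and $w$ are orthonormal eigenvectors of $R_p(\xi,\bar\xi)$ for $\kappa$. This contradicts \eqref{eq:simple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sources}]
We use two published results. By Sacks and Uhlenbeck \cite[Theorem~3.3]{SU}, there is $\varepsilon_0>0$ such that every harmonic map $M\to N$ with energy less than $\varepsilon_0$ is constant. By Wang and Xu \cite[Theorem~1.5]{WX}, every weak Dirac-harmonic pair on a spin surface, with $\phi\in H^1$ and $\Psi\in W^{1,4/3}$, is smooth.

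Choose $\delta$ so small that Theorem~\ref{thm:twisted} applies and the bound in \eqref{eq:test} is less than $\min\{\varepsilon,\varepsilon_0\}$. The bundles $L_\beta$, $\beta\in\cO_\delta$, form a nonempty open subset of the torus of flat unitary line bundles. For every sufficiently large prime $r$, this subset contains a bundle $L_\beta$ of order $r$.

Let $\phi$ minimize $E$ on $Z_\beta$. By Theorem~\ref{thm:twisted} and Section~\ref{subsec:twists}, it lifts to a weak Dirac-harmonic pair on a cyclic cover of degree $r$. This pair is smooth. The map $\phi$ is nonconstant and has energy less than $\varepsilon_0$, so it is not harmonic. Hence the pair is coupled. The final assertion of the theorem is Proposition~\ref{prop:simple} below.
\end{proof}

\begin{remark}
Simple maximal curvature was used only in the last step of the proof of Theorem~\ref{thm:twisted}. It suffices that no operator $R(\xi,\bar\xi)$ with $|\xi|=1$ has orthonormal eigenvectors $v,w$ for $\kappa$ with $R(v,\bar w)=0$. Even this weaker condition fails for nonflat hyperk\"ahler four-manifolds. Theorem~\ref{thm:targets} does apply to them.
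\end{remark}

\appendix
\section{Targets with simple maximal curvature}\label{app:simple}

\begin{proposition}\label{prop:simple}
A closed nonflat manifold has simple maximal curvature if its dimension is at most three, or if its sectional curvature does not change sign. On every closed manifold of dimension at least two, the metrics with simple maximal curvature form an open dense set in the $C^\infty$ topology.
\end{proposition}

\begin{proof}
\emph{Low dimensions.}
In dimension at most three, the nonzero eigenvalues of a real skew-symmetric operator are simple. This gives \eqref{eq:simple}.

\emph{Curvature of one sign.}
Regard $\Rm$ as a symmetric bilinear form on $\Lambda^2T_pN$. Suppose that the sectional curvature is nonnegative. By \eqref{eq:kappa}, it lies in $[0,\kappa]$. Berger's inequality \cite{Berger} then gives
\begin{equation}\label{eq:berger}
 |\Rm(e_1\wedge e_2,e_3\wedge e_4)|\leq\tfrac23\kappa
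\end{equation}
for orthonormal $e_1,\dots,e_4$.

Given oriented planes $P,Q$, choose oriented orthonormal bases $X_1,X_2$ and $Y_1,Y_2$ with $(X_1,Y_2)=(X_2,Y_1)=0$. Let $\alpha_i\in[0,\pi]$ be the angle between $X_i$ and $Y_i$. The four vectors
\[
 U_i=\tfrac12(X_i+Y_i),\qquad V_i=\tfrac12(X_i-Y_i)
\]
are mutually orthogonal, with $|U_i|=\cos(\alpha_i/2)$ and $|V_i|=\sin(\alpha_i/2)$. Write $k(X,Y)=\Rm(X\wedge Y,X\wedge Y)$. Expansion and the Bianchi identity give
\[
 \begin{aligned}
 \Rm(P,Q)={}&k(U_1,U_2)+k(V_1,V_2)-k(U_1,V_2)-k(V_1,U_2)\\
 &+2\Rm(U_1\wedge V_1,U_2\wedge V_2).
 \end{aligned}
\]
With $c=\cos\alpha_1\cos\alpha_2$ and $\sigma=\sin\alpha_1\sin\alpha_2\geq0$, inequality \eqref{eq:berger} yields
\[
 \Rm(P,Q)\leq\kappa\Bigl(\frac{1+c}2+\frac\sigma3\Bigr).
\]
Since $c+\sigma\leq1$, the equality $\Rm(P,Q)=\kappa$ forces $\sigma=0$ and $c=1$. Hence $Q=P$. For nonpositive curvature, apply the same argument to $-\Rm$ and $-Q$.

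\emph{Generic metrics.}
Openness follows from \eqref{eq:simple} and compactness, because a limit of multiple eigenvalues is multiple. For density, we may start with a nonflat metric $h$. Choose a finite-dimensional space $\mathcal S$ of symmetric two-tensors whose two-jets exhaust all two-jets at every point. For small $k\in\mathcal S$, the number $\kappa(h+k)$ is the maximum of a compact smooth family of functions of $k$. It is therefore Lipschitz, and differentiable at some arbitrarily small $k$.

At such a $k$, all the functions that attain the maximum have the same differential. Suppose that $(p,P,Q)$ and $(p,P,Q')$ both attain it. Variations in $\mathcal S$ with vanishing one-jet at $p$ change the curvature at $p$ by an arbitrary algebraic curvature tensor. Hence the symmetric product of $P$ and $Q-Q'$ is orthogonal to all such tensors, and so it is a four-form. As a bilinear form on $\Lambda^2T_pN$, it has rank at most two. A nonzero four-form has rank at least six, as one sees on a four-dimensional subspace where it does not vanish. The product therefore vanishes, and $Q=Q'$.
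\end{proof}

\end{document}
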